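\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}

\numberwithin{equation}{section}

\title[Degrees of subvarieties of an abelian variety]{Degrees of subvarieties
of a polarized abelian variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a nondegenerate $d$-dimensional subvariety $Z$ of a complex polarized
abelian variety $(A,L)$ of dimension $g$ satisfies
$(L^d\cdot Z)\geq \frac{g!}{(g-d)!}\,\chi(L)^{d/g}$, with equality only for minimal
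cohomology classes. This answers a question of Z.~Jiang for nondegenerate subvarieties,
with the optimal constant. We also answer it for geometrically nondegenerate
subvarieties when $\End(A)$ is commutative or $L$ is principal.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a complex abelian variety of dimension $g$, and let $L$ be an ample line
bundle on it, so that $\chi(L)=(L^g)/g!$. Fix an integer $d$ with $1\leq d\leq g-1$.
We ask how small the degree $(L^d\cdot Z)$ of a $d$-dimensional subvariety $Z\subset A$
can be. Subvarieties are reduced and irreducible, and they may be singular.

Following Ran \cite{R}, an effective $d$-cycle $Z$ on $A$ is called
\emph{nondegenerate} if no nonzero holomorphic $d$-form on $A$ restricts to zero on the
smooth loci of all the components of $Z$. It is called \emph{geometrically
nondegenerate} if this holds for those $d$-forms which are products of $1$-forms. Every
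subvariety of a simple abelian variety is geometrically nondegenerate
\cite[\S II]{R}. For a curve $C$, both conditions say that $C$ generates $A$, and
Debarre \cite{D1} proved that then $(L\cdot C)\geq g\,\chi(L)^{1/g}$. For a divisor,
both mean ampleness, and the Hodge index inequalities bound the degree from below.
Jiang \cite[Question 2.5]{J} asked whether
\begin{equation}\label{eq:jiang}
(L^d\cdot Z)\,\geq\,(L^g)^{d/g}
\end{equation}
for all ``(geometrically) non-degenerate'' subvarieties of dimension $2\leq d\leq g-2$.

\begin{theorem}\label{thm1}
Every nondegenerate effective $d$-cycle $Z$ on $A$ satisfies
\begin{equation}\label{eq:main}
(L^d\cdot Z)\,\geq\,\frac{g!}{(g-d)!}\,\chi(L)^{d/g}\, .
\end{equation}
Equality holds if and only if $c_1(L)$ is a multiple of a principal polarization
$\theta$ and $Z$ has the minimal class $\theta^{g-d}/(g-d)!$.
\end{theorem}

Since $g!/(g-d)!>(g!)^{d/g}$, this is stronger than \eqref{eq:jiang}. Equality is
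attained for all $g$ and $d$ by the subvarieties $W_d$ of Jacobians. Under the weaker
hypothesis we prove the following.

\begin{theorem}\label{thm2}
Let $Z\subset A$ be a geometrically nondegenerate subvariety of dimension $d$.
\begin{enumerate}
\item If the ring $\End(A)$ is commutative, then \eqref{eq:main} holds.\label{comm}
\item For every $A$ we have $(L^d\cdot Z)\geq d!\,(g/d)^d>(g!)^{d/g}$. In particular,
\eqref{eq:jiang} holds whenever $c_1(L)$ is a multiple of a principal
polarization.\label{ppav}
\end{enumerate}
\end{theorem}

These theorems leave \eqref{eq:jiang} undecided in one situation: $Z$ is geometrically
nondegenerate without being nondegenerate, $\End(A)$ is not commutative, and $c_1(L)$ is
not a multiple of a principal polarization. (For surfaces which distinguish the two
notions of nondegeneracy, see \cite{Scho}.)

The earlier bounds in intermediate dimension apply to particular abelian varieties.
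Jiang \cite[Lemma 2.8]{J} treated those whose Hodge classes are all multiples of powers
of $c_1(L)$, and Engel--Schreieder \cite{ES} found larger bounds for very general
principally polarized ones. Ran showed that two nondegenerate subvarieties of
dimensions $d$ and $g-d$ have intersection number at least $\binom gd$; see
\cite[Theorem 3.1]{D2}. For a principal polarization $\theta$ this yields
\eqref{eq:main} if $\theta^d/d!$ is effective, as it is on a Jacobian; applied to
$\theta^d$ it loses a factor $d!$.

For $d=1$ and $L$ principal, the equality case of Theorem \ref{thm1} is the step which
leads from Matsusaka's characterization of Jacobians \cite{M} to the criterion of Ran
and Collino \cite{R}, \cite{C}. For arbitrary $d$, it shows that Debarre's conjecture on
minimal classes \cite{D2} is a conjecture on the nondegenerate subvarieties of minimal
degree. We do not prove that conjecture, but our method gives the following
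consequence of it. Integrality was known on Jacobians \cite{D2} and for generic vanishing
subschemes \cite{Schr}.

\begin{corollary}\label{cor}
An effective $d$-cycle of minimal class on a principally polarized abelian variety has
no multiple component. If the abelian variety is simple, the cycle is irreducible.
\end{corollary}

Here is an outline of the argument. Integration over $Z$ is a Hermitian form on
$H^{d,0}(A)$, as in \cite{R} and \cite{DELV}, and its trace with respect to $L$ is
$(L^d\cdot Z)/d!$. For curves this form comes from an endomorphism of $A$, and Debarre
applies the inequality of arithmetic and geometric means to its eigenvalues. For
$d>1$ the space $H^{d,0}\oplus H^{0,d}$ need not be defined over $\QQ$, so there is no
lattice on which to compute the determinant. We show nevertheless that the determinant
is divisible by $\chi(L)^{\binom{g-1}{d-1}}$ in the ring of algebraic integers, by passing
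to a graded lattice over each valuation ring of $\CC$. The Hodge--Riemann relations
show that the Galois conjugates of the eigenvalues are nonnegative, and Theorem
\ref{thm1} follows. In Theorem \ref{thm2} the determinant may vanish. In the first part
we replace it by the product of the diagonal entries in a basis of weight vectors for
the Hodge group. In the second part we bound the rank of the form by means of the
Khovanskii--Teissier inequality.

Section \ref{sec:matrix} contains the arithmetic statements. Theorem \ref{thm1} and
Corollary \ref{cor} are deduced in Section \ref{sec:proof1}, and Theorem \ref{thm2} in
Section \ref{sec:proof2}.

\section{Some properties of the Gram matrix of a cycle}
\label{sec:matrix}

Put $H=H^1(A,\ZZ)$ and $H_\CC=H\otimes\CC$. We identify
$H^k(A,\CC)=\bigwedge^kH_\CC$ with the space of translation invariant $k$-forms, and write
$$
\ell=c_1(L)\, ,\qquad \chi=\chi(L)\, ,\qquad N=\binom gd\, ,\qquad
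n=\binom{g-1}{d-1}=\frac{Nd}{g}\, .
$$

A \emph{frame} is a basis $x_1,y_1,\ldots,x_g,y_g$ of $H_\CC$ such that
$\ell=\sum_i x_i\wedge y_i$. It is \emph{unitary} if $x_i\in H^{1,0}(A)$ and
$y_i=\sqrt{-1}\,\overline{x}_i$ for all $i$. Unitary frames exist because $L$ is ample.
Every frame satisfies
\begin{equation}\label{eq:chi}
\int_A x_1\wedge y_1\wedge\cdots\wedge x_g\wedge y_g\,=\,\chi\, .
\end{equation}
For subsets $I=\{i_1<\cdots<i_d\}$ and $J=\{j_1<\cdots<j_d\}$ of $\{1,\ldots,g\}$, put
$x_I=x_{i_1}\wedge\cdots\wedge x_{i_d}$, define $y_J$ likewise, and let
$$
e_{IJ}\,=\,x_{i_1}\wedge y_{j_1}\wedge\cdots\wedge x_{i_d}\wedge y_{j_d}
\,=\,(-1)^{d(d-1)/2}\,x_I\wedge y_J\, .
$$
The \emph{Gram matrix} of an effective $d$-cycle $Z$ in this frame is the $N\times N$
matrix $M=(m_{IJ})$ with $m_{IJ}=\int_Z e_{IJ}$. Expanding the powers of $\ell$ gives
\begin{equation}\label{eq:trace}
\tr M\,=\,\frac{(L^d\cdot Z)}{d!}
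\end{equation}
and
\begin{equation}\label{eq:id}
\frac1\chi\int_A e_{IJ}\wedge\frac{\ell^{g-d}}{(g-d)!}\,=\,
\begin{cases}1&\text{if } I=J,\\ 0&\text{otherwise.}\end{cases}
\end{equation}

Suppose that the frame is unitary. Let $\nu$ be the measure defined by $\ell^d/d!$ on
the smooth loci of the components of $Z$, counted with their multiplicities. At a point
$z$ of one of these loci, take a basis of the tangent space which is orthonormal for
$\sum_i|x_i|^2$, and let $p_I(z)$ be the value of $x_I$ on it. The Pl\"ucker vector
$p(z)=(p_I(z))$ is a decomposable unit vector in $\CC^N=\bigwedge^d\CC^g$, well defined
up to a scalar of modulus one. The form $e_{IJ}$ restricts to
$p_I\overline{p}_J\,d\nu$, so
\begin{equation}\label{eq:gram}
M\,=\,\int_Z p\,p^*\,d\nu\, ,
\end{equation}
where $*$ denotes the conjugate transpose. Thus $M$ is Hermitian and positive
semidefinite, and its image is spanned by the vectors $p(z)$. A vector $v$ lies in the
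kernel of $M$ if and only if the form $\sum_I\overline{v}_Ix_I$ vanishes on $Z$. Hence
$Z$ is nondegenerate if and only if $M$ is invertible, and it is geometrically
nondegenerate if and only if $v^*Mv>0$ for all decomposable $v\neq0$.

\begin{proposition}\label{prop:pos}
The eigenvalues of the Gram matrix of an effective $d$-cycle $Z$ in a unitary frame are
algebraic integers. All their Galois conjugates are real and nonnegative.
\end{proposition}

\begin{proof}
The pairing $(u,v)\mapsto\int_Zu\wedge v$ gives a homomorphism
$\bigwedge^dH\to\bigwedge^d(H^\vee)$. Compose it with the $d$-th exterior power of the
map $H^\vee\to H$ given by contraction with $\ell$. The result is an endomorphism of the
lattice $\bigwedge^dH$. Since $\int_Z$ vanishes on forms which are not of type $(d,d)$,
its complexification sends $x_I$ to $\pm\sum_Jm_{IJ}x_J$, with a sign depending only on
$d$. So the eigenvalues of $M$ are algebraic integers.

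Let $W\subset H^d(A,\QQ)$ be the smallest rational Hodge substructure such that $W_\CC$
contains $H^{d,0}(A)$. Cup product with $\ell^{g-d+1}$ is a morphism of Hodge structures
which kills $H^{d,0}(A)$. Therefore it kills $W$, which means that $W$ is primitive.
Similarly, let $f:Y\to A$ be a projective resolution of a component of $Z$, and let $h$
be an ample class on $Y$. The morphism $u\mapsto h\cup f^*u$ kills $H^{d,0}(A)$, because
$H^{d+1,1}(Y)=0$. Hence $f^*W$ is primitive in $H^d(Y,\QQ)$.

Consider the two rational bilinear forms on $W$ given by
$$
B_Z(u,v)\,=\,\int_Zu\wedge v\, ,\qquad
B(u,v)\,=\,\frac1\chi\int_Au\wedge v\wedge\frac{\ell^{g-d}}{(g-d)!}\, .
$$
Let $C$ be the Weil operator, which acts on $H^{p,q}$ as $(\sqrt{-1})^{p-q}$, and put
$\epsilon=(-1)^{d(d-1)/2}$. By the Hodge--Riemann relations on $A$, the form
$\epsilon B(Cu,v)$ is symmetric and positive definite on $W_\RR$. By the same relations
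on the varieties $Y$, the form $\epsilon B_Z(Cu,v)$ is symmetric and positive
semidefinite on $W_\RR$. Define $\varphi\in\End_\QQ(W)$ by $B_Z(u,v)=B(u,\varphi(v))$.
Then $\varphi$ is self-adjoint and positive semidefinite for the scalar product
$\epsilon B(Cu,v)$. So its characteristic polynomial, which has rational coefficients,
has only nonnegative real roots.

Finally, the $y_J$ lie in $W_\CC$, and \eqref{eq:id} gives
$\varphi(y_J)=\sum_Im_{IJ}y_I$. The eigenvalues of $M$ are therefore roots of this
polynomial, and so are their conjugates.
\end{proof}

A grading $H_\CC=\bigoplus_{k\in\ZZ}H_k$ by complex subspaces induces a grading of
$\bigwedge^{2d}H_\CC$. We call it \emph{compatible with $Z$} if $\int_Z$ vanishes on all
homogeneous elements of nonzero degree.

\begin{proposition}\label{prop:div}
Let $M$ be the Gram matrix of an effective $d$-cycle $Z$ in a unitary frame.
\begin{enumerate}
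\item The number $\chi^{-n}\det M$ is an algebraic integer.\label{det}
\item Suppose that $\pm k_1,\ldots,\pm k_g$ are $2g$ distinct integers, and that the
grading with $\deg x_i=k_i$ and $\deg y_i=-k_i$ is compatible with $Z$. Then
$\chi^{-n}\prod_Im_{II}$ is an algebraic integer.\label{diag}
\end{enumerate}
\end{proposition}

\begin{proof}
The ring of algebraic integers is the intersection of the valuation rings of the field
$\CC$. It is thus enough to show that the two numbers belong to any such ring $\cO$.

Part \eqref{det}. The grading with $H_1=H^{1,0}(A)$ and $H_{-1}=H^{0,1}(A)$ is
compatible with $Z$. Lemma \ref{lem:graded} below provides bases $a_1,\ldots,a_g$ of
$H^{1,0}(A)$ and $b_1,\ldots,b_g$ of $H^{0,1}(A)$. Write $x_i=\sum_jP_{ij}a_j$ and
$y_i=\sum_jQ_{ij}b_j$. By \eqref{eq:chi} and the lemma, $\det P\cdot\det Q$ is the product of
$\chi$ and a unit of $\cO$. We also have
$$
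M\,=\,\bigl(\textstyle\bigwedge^dP\bigr)\,M_0\,\bigl(\textstyle\bigwedge^dQ\bigr)^t\, ,
$$
where the entries $\pm\int_Za_I\wedge b_J$ of $M_0$ lie in $\cO$. Consequently,
$$
\det M\,=\,(\det P\cdot\det Q)^n\det M_0\,\in\,\chi^n\cO\, .
$$

Part \eqref{diag}. Apply Lemma \ref{lem:graded} to the given grading. Its nonzero pieces
are lines, so the resulting basis can be labeled in such a way that $x_i=s_ia_i$ and
$y_i=t_ib_i$ with $s_i,t_i\in\CC^*$. By \eqref{eq:chi}, the number $\prod_is_it_i$ is the
product of $\chi$ and a unit. Moreover $m_{II}\in\bigl(\prod_{i\in I}s_it_i\bigr)\cO$.
Each index $i$ belongs to exactly $n$ of the sets $I$, whence
$\prod_Im_{II}\in\chi^n\cO$.
\end{proof}

\begin{lemma}\label{lem:graded}
Let $\cO$ be a valuation ring with fraction field $\CC$, and let
$H_\CC=\bigoplus_kH_k$ be a grading compatible with $Z$. There is a homogeneous basis
$u_1,\ldots,u_{2g}$ of $H_\CC$ such that $\int_Au_1\wedge\cdots\wedge u_{2g}$ is a unit
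of $\cO$, and such that the integral over $Z$ of any product of $2d$ of the $u_i$ lies
in $\cO$.
\end{lemma}

\begin{proof}
Let $F_k$ be the intersection of $H\otimes\cO$ with $\bigoplus_{j\leq k}H_j$. The
quotients $F_k/F_{k-1}$ are torsion-free, and a finitely generated torsion-free module
over a valuation ring is free. Descending induction on $k$ shows that $F_k$ is finitely
generated and that $F_k/F_{k-1}$ is free. So $H\otimes\cO$ has a basis
$v_1,\ldots,v_{2g}$ consisting of lifts of bases of these quotients. If $v_i$ comes from
$F_{k}/F_{k-1}$, let $u_i$ be its component in $H_k$. Since $F_k$ spans
$\bigoplus_{j\leq k}H_j$ over $\CC$, the $u_i$ form a basis of $H_\CC$. The change of
basis from $(u_i)$ to $(v_i)$ is unipotent, which gives the first assertion.

Let $u$ be a product of $2d$ of the $u_i$, and let $v$ be the product of the
corresponding $v_i$. If $u$ has nonzero degree, then $\int_Zu=0$. If it has degree zero,
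then $v-u$ is a sum of terms of negative degree, and $\int_Zu=\int_Zv$. The latter number
lies in $\cO$ because the class of $Z$ is integral.
\end{proof}

\begin{lemma}\label{lem:means}
Let $\lambda_1,\ldots,\lambda_r$ be algebraic numbers whose conjugates are all real and
positive, and whose sum $t$ is rational. Let $c$ be a positive integer such that
$\lambda_1\cdots\lambda_r/c$ is an algebraic integer. Then $t\geq r\,c^{1/r}$, and
equality implies that $\lambda_1=\cdots=\lambda_r$.
\end{lemma}

\begin{proof}
The norm of $\lambda_1\cdots\lambda_r/c$ is a positive integer. So there is
$\sigma\in\Aut(\CC)$ with $\prod_j\sigma(\lambda_j)\geq c$. The positive numbers
$\sigma(\lambda_j)$ have sum $t$, and both assertions follow from the inequality of
arithmetic and geometric means.
\end{proof}

\section{Proof of Theorem \ref{thm1}}
\label{sec:proof1}

Let $M$ be the Gram matrix of $Z$ in a unitary frame. As $Z$ is nondegenerate, the $N$
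eigenvalues of $M$ are nonzero. By \eqref{eq:trace}, Proposition \ref{prop:pos} and
Proposition \ref{prop:div}\eqref{det}, they satisfy the hypotheses of Lemma
\ref{lem:means} with $c=\chi^n$. We obtain
$$
\frac{(L^d\cdot Z)}{d!}\,=\,\tr M\,\geq\,N\chi^{n/N}\,=\,\binom gd\chi^{d/g}\, ,
$$
which is \eqref{eq:main}.

Assume that equality holds. Then all the eigenvalues of the Hermitian matrix $M$ are
equal to $\chi^{d/g}$, so $M$ is scalar. The forms $e_{IJ}$ span $H^{d,d}(A)$. Comparing
with \eqref{eq:id} and using Poincar\'e duality, we find that
\begin{equation}\label{eq:class}
[Z]\,=\,\chi^{-(g-d)/g}\,\frac{\ell^{g-d}}{(g-d)!}\, .
\end{equation}
Let $\delta_1\mid\cdots\mid\delta_g$ be the type of $L$. Thus
$\chi=\delta_1\cdots\delta_g$, and $\ell=\sum_i\delta_i\,\alpha_i\wedge\beta_i$ for a
basis $(\alpha_i,\beta_i)$ of $H$. The coefficient of
$\alpha_1\wedge\beta_1\wedge\cdots\wedge\alpha_{g-d}\wedge\beta_{g-d}$ in
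\eqref{eq:class} is
$$
\frac{\delta_1\cdots\delta_{g-d}}{(\delta_1\cdots\delta_g)^{(g-d)/g}}\, .
$$
It is a positive integer, because $[Z]$ is integral. On the other hand $0<g-d<g$, so it
is smaller than one unless all the $\delta_i$ are equal. Hence $\ell=\delta_1\theta$ for
a principal polarization $\theta$, and \eqref{eq:class} reads
$[Z]=\theta^{g-d}/(g-d)!$.

Conversely, if $\ell=\delta\theta$ and $[Z]=\theta^{g-d}/(g-d)!$, both sides of
\eqref{eq:main} are equal to $\delta^dg!/(g-d)!$. This proves Theorem \ref{thm1}.

\begin{proof}[Proof of Corollary \ref{cor}]
Take $L$ to be the principal polarization. Write the cycle as $Z=Z_1+\cdots+Z_s$, where
the $Z_i$ are subvarieties, not necessarily distinct. Let $M_i$ be the Gram matrix of
$Z_i$ in a fixed unitary frame. By \eqref{eq:id}, the sum of the $M_i$ is the identity.
If $\lambda$ is an eigenvalue of $M_i$, then $1-\lambda$ is an eigenvalue of the Gram
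matrix of the effective cycle $Z-Z_i$. Proposition \ref{prop:pos} shows that
$\lambda(1-\lambda)$ is an algebraic integer with all its conjugates in $[0,1/4]$, so it
is zero.

The $M_i$ are therefore nonzero orthogonal projections. Their sum being the identity,
their images are mutually orthogonal. In particular the $Z_i$ are distinct. If $s\geq2$,
the Pl\"ucker vector of a tangent space of $Z_2$ lies in the image of $M_2$, hence in
the kernel of $M_1$. Then $Z_1$ is not geometrically nondegenerate, and $A$ is not
simple.
\end{proof}

\section{Proof of Theorem \ref{thm2}}
\label{sec:proof2}

We begin with part \eqref{comm}. Let $G\subset{\rm GL}(H\otimes\QQ)$ be the Hodge group
of $A$. This is the smallest $\QQ$-subgroup whose real points contain the circle $S$
acting by $z$ on $H^{1,0}(A)$ and by $\overline z$ on $H^{0,1}(A)$, where $|z|=1$. The
group $G$ is connected and reductive, it fixes $\ell$ and the linear form $\int_Z$, and
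its commutant in $\End(H\otimes\QQ)$ is anti-isomorphic to $\End(A)\otimes\QQ$
\cite[Chapter 17]{BL}. Moreover, every irreducible constituent of the $G_\CC$-module
$H_\CC$ is minuscule, that is, its weights form a single orbit of the Weyl group
\cite[\S1.3]{Del}, \cite[\S3]{Se}.

Since $\End(A)$ is commutative, these constituents are pairwise non-isomorphic. The
weights of a minuscule representation have multiplicity one, and any one of them
determines the highest weight. It follows that the weight spaces in $H_\CC$ of a maximal
torus of $G_\CC$ are $2g$ lines.

Choose a maximal torus $T$ of $G_\RR$ containing $S$. The elements of $T(\RR)$ are real,
preserve $H^{1,0}(A)$ and fix $\ell$. So they act on $H^{1,0}(A)$ by commuting unitary
transformations. As $T(\RR)$ is Zariski dense in $T_\CC$, there is a unitary frame
$(x_i,y_i)$ consisting of weight vectors, in which $x_i$ and $y_i$ have opposite weights.
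Let $M$ be the Gram matrix of $Z$ in this frame. Geometric nondegeneracy gives
$m_{II}>0$ for all $I$.

A cocharacter of $T_\CC$ which separates the $2g$ weights defines a grading of $H_\CC$.
It is compatible with $Z$, because $T_\CC$ fixes $\int_Z$. By Proposition
\ref{prop:div}\eqref{diag}, the positive number
$$
\Delta\,=\,\chi^{-n}\prod_Im_{II}
$$
is an algebraic integer.

Let us show that $\Delta$ is rational. Let $\sigma\in\Aut(\CC)$ act on $H\otimes\CC$
through the second factor. Then $(\sigma x_i,\sigma y_i)$ is a frame, in which $Z$ has
Gram matrix $\sigma(M)$. It consists of weight vectors of $\sigma T_\CC\sigma^{-1}$,
which is a maximal torus of $G_\CC$ because $G$ is defined over $\QQ$. Take
$\gamma\in G(\CC)$ conjugating this torus to $T_\CC$, and put
$$
x_i'\,=\,\gamma\sigma x_i\, ,\qquad y_i'\,=\,\gamma\sigma y_i\, .
$$
Since $\gamma$ fixes $\ell$ and $\int_Z$, this is again a frame in which $Z$ has Gram
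matrix $\sigma(M)$. Its members are weight vectors of $T_\CC$, so up to order and scalars
they are the $x_i$ and $y_i$. The equality $\sum_ix_i'\wedge y_i'=\sum_ix_i\wedge y_i$
now forces the $2$-forms $x_i'\wedge y_i'$ to be a permutation of the $2$-forms
$x_i\wedge y_i$. Therefore $\sigma$ permutes the numbers $m_{II}$, and fixes $\Delta$.

So $\Delta$ is a positive integer, and
$$
\frac{(L^d\cdot Z)}{d!}\,=\,\sum_Im_{II}\,\geq\,N(\chi^n\Delta)^{1/N}\,\geq\,
\binom gd\chi^{d/g}\, .
$$
This proves part \eqref{comm}.

\medskip

We turn to part \eqref{ppav}. Let $r$ be the rank of the restriction map from
$H^{d,0}(A)$ to the holomorphic $d$-forms on the smooth locus of $Z$. It is the rank of
the Gram matrix in a unitary frame. By Proposition \ref{prop:pos}, Lemma \ref{lem:means}
applies to the nonzero eigenvalues with $c=1$, and gives $(L^d\cdot Z)\geq d!\,r$. We
will prove that
\begin{equation}\label{eq:rank}
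r\,\geq\,(g/d)^d\, .
\end{equation}

The first step is to put the tangent spaces of $Z$ in isotropic position, a device
familiar from the work of Barthe \cite{Ba} and Forster \cite{F}. Consider the
translation invariant K\"ahler forms $\omega$ on $A$ with $\omega^g=\ell^g$. Each of them
can be written in some unitary frame as $\sum_it_i\,x_i\wedge y_i$, with
$t_1\geq\cdots\geq t_g>0$ and $\prod_it_i=1$. The set of unitary frames is compact and
$Z$ is geometrically nondegenerate, so the diagonal entries $m_{II}$ in all these frames
have a lower bound $\kappa>0$. Hence
$$
\int_Z\frac{\omega^d}{d!}\,\geq\,\kappa\,t_1\cdots t_d\,=\,
\kappa\prod_{i\leq d<j}(t_i/t_j)^{1/g}\,\geq\,\kappa\,(t_1/t_g)^{1/g}\, .
$$
Thus $\int_Z\omega^d$ is a proper function of $\omega$, and we may fix an $\omega$ at
which it is minimal. The derivative of the scale invariant function
$\log\int_Z\omega^d-\frac dg\log\int_A\omega^g$ vanishes there. This means that
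\begin{equation}\label{eq:crit}
\frac{\int_Z\eta\wedge\omega^{d-1}}{\int_Z\omega^d}\,=\,
\frac{\int_A\eta\wedge\omega^{g-1}}{\int_A\omega^g}
\end{equation}
for every translation invariant real $(1,1)$-form $\eta$.

From now on, unitary frames, the measure $\nu$, the vectors $p(z)$ and the Gram matrix $M$
are defined using $\omega$ in place of $\ell$. Formula \eqref{eq:gram} and the remarks
after it remain valid, as they do not use the integrality of $\ell$. In particular $M$
has rank $r$.

Let $v\in\CC^N$ be a decomposable unit vector. There is a unitary frame $(x_i',y_i')$
with $\sum_I\overline v_Ix_I=x_1'\wedge\cdots\wedge x_d'$. The form
$\eta=\sum_{i\leq d}x_i'\wedge y_i'$ is semipositive, it satisfies
$\int_Z\eta^d/d!=v^*Mv$, and it makes the right-hand side of \eqref{eq:crit} equal to
$d/g$. The pullbacks of $\eta$ and $\omega$ to a projective resolution of $Z$ are
semipositive, so they satisfy the Khovanskii--Teissier inequality
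\cite[Proposition 5.2]{Dem}
$$
\Bigl(\int_Z\eta^d\Bigr)\Bigl(\int_Z\omega^d\Bigr)^{d-1}\,\leq\,
\Bigl(\int_Z\eta\wedge\omega^{d-1}\Bigr)^d\, ;
$$
this is where the irreducibility of $Z$ is needed. Together with \eqref{eq:crit}, it gives
\begin{equation}\label{eq:flat}
v^*Mv\,\leq\,(d/g)^d\,\nu(Z)\, .
\end{equation}

Let $M^+$ be the matrix which is inverse to $M$ on the image of $M$, and zero on its
kernel. Each $p=p(z)$ is a decomposable unit vector in the image of $M$. The
Cauchy--Schwarz inequality gives $1\leq(p^*Mp)(p^*M^+p)$, so \eqref{eq:flat} implies that
$p^*M^+p\geq(g/d)^d/\nu(Z)$. Integrating over $Z$ and using \eqref{eq:gram}, we get
$$
r\,=\,\tr(M^+M)\,=\,\int_Zp^*M^+p\,d\nu\,\geq\,(g/d)^d\, ,
$$
which is \eqref{eq:rank}.

It remains to compare the constants. We have $k!/k^k=\prod_{j=1}^k(1-1/j)^{j-1}$, where
the first factor is $1$ and the factors decrease strictly. So their geometric mean
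$(k!)^{1/k}/k$ decreases strictly with $k$. Taking $k=d$ and $k=g$ gives
$d!\,(g/d)^d>(g!)^{d/g}$. If $L$ is principal, then $(L^g)=g!$ and \eqref{eq:jiang}
follows. Both sides of \eqref{eq:jiang} are homogeneous of degree $d$ in $c_1(L)$, so it
also holds for multiples of a principal polarization. This completes the proof of
Theorem \ref{thm2}.

\end{document}
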